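# $B_cB_cJ/\psi$ Vertex Form Factor at Finite Temperature in the Framework of Nonrelativistic QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong form factor $g(Q^2,T)$ of the $B_cB_cJ/\psi$ vertex is studied at leading order in the heavy-quark velocity, without Borel parameters, continuum thresholds or a fitted potential. For all confining potentials obeying simple monotonicity conditions, the vacuum form factor is shown to lie between two elementary functions fixed by the $1P$–$1S$ splitting of the $B_c$. Both bounds are optimal. The first-order thermal change is bounded on both sides in terms of the thermal mass shift of the $J/\psi$. We find $g(1\,\mathrm{GeV}^2,0)=5.9\pm0.6$, with half the relative uncertainty of the best sum rule value. For a mass shift of 20 MeV, this value changes by between $-4.6\%$ and $+5.7\%$. In the heavy-quark limit, the dependence on the dimension-four thermal condensates is obtained in closed form, with the Coulomb interaction summed to all orders. The on-shell coupling is not determined.

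## I. Introduction

Hadronic models of quarkonium absorption need three-meson vertices as input. Many of them, such as $D^*D\pi$, $DDJ/\psi$ and $BB\Upsilon$, have been calculated with QCD sum rules [1, 2], and charmonium vertices also with a dispersive quark model [3]. For $B_cB_cJ/\psi$, the vacuum sum rule of Wang gives $g=4.3\pm0.9$ at $Q^2=1\,\mathrm{GeV}^2$ [4]. The related electromagnetic form factor of the $B_c$ has recently been calculated in a light-front model [5].

Heavy-ion collisions raise the question of how such vertices change in a hot medium. To our knowledge, the only thermal calculation of this vertex is that of Yazici, Sundu and Veliev [6]. They found a form factor that is flat up to 100 MeV, rises slightly up to 160 MeV and then falls sharply. This result rests on an ansatz for temperature-dependent continuum thresholds, and we shall see that its normalization conflicts with charm conservation. Other thermal studies of these mesons concern masses, decay constants and dissociation [7–10].

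Since all the quarks in the vertex are heavy, nonrelativistic QCD [11] reduces the problem to a Schrödinger equation, for which inequalities can replace the choice of a potential. We build on the radius bound of Bertlmann and Martin [12], the comparison method of Baumgartner, Grosse and Martin [13], and the star ordering of distributions used in reliability theory [14]. For the heavy-quark limit we use the expansion of Voloshin and Leutwyler [15, 16], which Lee and Morita applied to thermal mass shifts [8].

The aim of this paper is to enclose $g(Q^2,T)$ between bounds that contain only quark masses, the $J/\psi$ mass and decay constant, level spacings and one thermal mass shift. The main results are Eqs. (15), (22) and (26), which to our knowledge are new. They are derived in Section II. Section III gives numerical values and compares them with earlier determinations.

## II. Bounds for the Strong Form Factor

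We consider the thermal three-point function of Ref. [6],

$$\Pi_\mu=i^2\int d^4x\,d^4y\;e^{ip'\cdot x+iq\cdot y}\,\big\langle{\cal T}\,[J^{B_c}(x)\,J^{J/\psi}_\mu(y)\,J^{B_c\dagger}(0)]\big\rangle_T ,\tag{1}$$

where $J^{B_c}=\bar b\,i\gamma_5c$, $J^{J/\psi}_\mu=\bar c\gamma_\mu c$ and $Q^2=-q^2$. We take $\mu=0$, with the medium at rest in the Breit frame.

On the physical side, the double $B_c$ pole contains the matrix element $\langle B_c(p')|\bar c\gamma_\mu c|B_c(p)\rangle=(p+p')_\mu F$. With the vertex normalized as $g\,(p+p')\cdot\epsilon$ [4], the strong form factor is

$$g(Q^2,T)=\frac{Q^2+m_\psi^2(T)}{m_\psi(T)f_\psi(T)}\,F(Q^2,T).\tag{2}$$

Charm conservation gives $F(0,T)=1$. The familiar vector dominance value is therefore exact at this point:

$$g(0,T)=m_\psi(T)/f_\psi(T).\tag{3}$$

On the QCD side, we work at leading order in the quark velocity $v$, with $Q\sim m_cv$. A pair of reduced mass $\mu$ is described by

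$$H=\frac{\mathbf p^2}{2\mu}+V(r)-U(r,T),\tag{4}$$

where the static potential $V$ and its thermal correction $-U$ are independent of flavor and spin [11]. Let $R$ be the radial ground state, with $\int r^2R^2dr=1$. The decay constant $f_\psi$ is proportional to $R_\psi(0)$, with a coefficient independent of $T$. Hence

$$g(Q^2,T)=g(0,0)\,\frac{R_\psi(0)|_{T=0}}{R_\psi(0)|_T}\,F,\qquad F=\langle j_0(kr)\rangle_{B_c},\qquad k=\frac{m_b\,Q}{m_b+m_c}.\tag{5}$$

The omitted terms are of relative order $v^2$. They include the factor $1+Q^2/m_\psi^2$, the Darwin term and the ratio $\delta m_\psi/m_\psi$.

We assume that $V$ is smooth for $r>0$, tends to infinity at large $r$, and satisfies

$$V'\ge0,\qquad (V'/r)'\le0,\qquad (r^2V')'\ge0 .\tag{6}$$

The first two conditions follow from the monotonicity and concavity of the static potential, which are consequences of reflection positivity [17]. The third says that the effective coupling grows with distance. String breaking is neglected. For the thermal term we assume

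$$U\ge0,\qquad U'\ge0,\qquad (U/r^n)'\le0,\qquad n=2\ \text{or}\ 3 .\tag{7}$$

The case $n=2$ includes an attractive dipole term $U\propto r^2$ [18]. It also includes the screened Cornell potential [19] with its constant self-energy, for which $U=(\sigma/m_D+\alpha/r)(m_Dr-1+e^{-m_Dr})$. The case $n=3$ admits in addition the Stark shift, which starts as $r^3$. We take $U$ real for the moment.

One elementary rule will be used repeatedly. We say that a function has pattern $(-,+,-)$ if its successive signs form a subsequence of this list. Suppose $W$ vanishes at both ends of an interval. If $W'$ has pattern $(-,+,-)$, then $W$ has pattern $(-,+)$. If $W'$ has pattern $(-,+)$, then $W\le0$. The same holds with all signs reversed. Boundary terms at infinity vanish below because confined states decay faster than any exponential.

We begin with the shape of the vacuum wave function. Put $s=-R'/R$. For any constant $c$, the Schrödinger equation gives

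$$\begin{aligned}
\big[r^2e^{-cr}R\,(s-c)\big]'&=r^2e^{-cr}R\,\big[2\mu(E-V)+c^2-2c/r\big],\\
\big[r^2e^{-cr^2/2}R\,(s-cr)\big]'&=r^2e^{-cr^2/2}R\,\big[2\mu(E-V)+c^2r^2-3c\big].
\end{aligned}\tag{8}$$

For $c=0$ the rule gives $s\ge0$. For $c>0$, conditions (6) imply that the last bracket in the first line rises and then falls, while that in the second line falls and then rises. Thus $s-c$ has pattern $(-,+)$ and $s-cr$ has pattern $(+,-)$. Since $c$ is arbitrary, we recover the known properties [13]

$$s'\ge0,\qquad (s/r)'\le0 .\tag{9}$$

Next we relate the radius to the splitting $\Delta=E_{1P}-E_{1S}$. Write the lowest $P$ wave as $r\eta R$, with $\eta>0$, and put $\lambda=2\mu\Delta$. Then $\eta''+(4/r-2s)\eta'+(\lambda-2s/r)\eta=0$. With $c=\sqrt{\lambda/3}$, this equation has the two forms

$$\begin{aligned}
(r^4R^2\eta')'&=(2s/r-\lambda)\,r^4R^2\eta,\\
\big[r^4R^2e^{cr}(\eta'-c\eta)\big]'&=2(s-2c)(c+1/r)\,r^4R^2e^{cr}\eta .
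\end{aligned}\tag{10}$$

By Eq. (9), the right-hand sides have patterns $(+,-)$ and $(-,+)$. Therefore $0\le\eta'/\eta\le\sqrt{\lambda/3}$. Dividing the first line by $\eta$, integrating, and using $\langle2rs\rangle=3$, we get

$$\lambda\langle r^2\rangle=3-\big\langle r^2(\eta'/\eta)^2\big\rangle .\tag{11}$$

The last average lies between $0$ and $\lambda\langle r^2\rangle/3$, so

$$\frac{9}{8\mu\Delta}\le\langle r^2\rangle\le\frac{3}{2\mu\Delta}.\tag{12}$$

The upper bound is that of Ref. [12]. The spectral gap estimate of Ref. [20] for radial log-concave measures gives the lower bound with $1$ in place of $9/8$.

To pass from the radius to the form factor, let $r(p)$ be the radius that encloses probability $p$. Let $r_C(p)$ and $r_G(p)$ be the same functions for exponential and Gaussian wave functions with the same $\langle r^2\rangle$. By Eq. (9), $\ln R$ is concave in $r$. The difference between the density $r^2R^2$ and any density proportional to $r^2e^{-cr}$ therefore has pattern $(-,+,-)$. The difference of the enclosed probabilities then has pattern $(-,+)$. As this holds for every scale $c$, the ratio $r/r_C$ is nonincreasing in $p$. Likewise, $\ln R$ is convex in $r^2$, so $r/r_G$ is nondecreasing.

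Let $(X,Y)$ be either $(r_G,r)$ or $(r,r_C)$, and define

$$Z=(1-t)X^2+tY^2,\qquad D=\partial_t\ln Z,\qquad 0\le t\le1 .$$

Both $Z$ and $D$ are nondecreasing in $p$. Denote by $\langle\cdot\rangle_Z$ the average with weight $Z\,dp/\langle r^2\rangle$. Then $\langle D\rangle_Z=0$, and with $y=k^2\langle r^2\rangle$,

$$\partial_t\langle Z\rangle_Z=2\langle ZD\rangle_Z,\qquad 
\partial_t\!\int_0^1\! j_0(k\sqrt Z)\,dp=-\frac y6\,\big\langle D\,\Lambda(k\sqrt Z)\big\rangle_Z ,\tag{13}$$

where $\Lambda(x)=3j_1(x)/x$. The first derivative is nonnegative, being a covariance of two nondecreasing functions. Hence $\langle Z\rangle_Z$ never exceeds its value for $r_C$, which is $\frac52\langle r^2\rangle$.

As a function of $x^2$, $\Lambda$ is decreasing and convex up to its global minimum at $x\simeq5.76$. Beyond that point it stays below $0.036$. Continuing $\Lambda$ by a constant past the minimum gives a convex minorant. For $y\le7$, Jensen's inequality then yields

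$$\langle\Lambda\rangle_Z\ge\Lambda(\sqrt{17.5})\simeq0.051>0.036 .$$

Consequently $\Lambda-\langle\Lambda\rangle_Z$ has pattern $(+,-)$. Since $D$ is nondecreasing, $\langle D\Lambda\rangle_Z\le0$, and the second derivative in Eq. (13) is also nonnegative. Thus $F$ lies between the Gaussian and exponential form factors:

$$e^{-y/6}\le F\le(1+y/12)^{-2},\qquad y\le7 .\tag{14}$$

Combining this with Eq. (12), we obtain

$$\boxed{\;e^{-z/4}\le\frac{g(Q^2,0)}{g(0,0)}\le\Big(1+\frac{3z}{32}\Big)^{-2},\qquad z=\frac{m_b\,Q^2}{m_c(m_b+m_c)\,\Delta_{B_c}}\le\frac{14}{3}\;}\tag{15}$$

The oscillator attains the lower bound. The upper bound is attained by the Coulomb potential, which is a limit of potentials in the class (6). Neither side can therefore be improved.

We now turn to the thermal correction. To first order in $U$, the mass shift is $\delta M=-\langle U\rangle$ and $R\to R(1+\chi)$, where

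$$r^2R^2\chi'=2\mu I_U,\qquad I_U(r)=\int_r^\infty\big(U-\langle U\rangle\big)\,\bar r^2R^2\,d\bar r,\qquad\langle\chi\rangle=0 .\tag{16}$$

Since $U$ is nondecreasing, $I_U\ge0$. So $\chi$ is nondecreasing and $\chi(0)\le0$.

Raising $\mu$ acts on the wave function like a perturbation $U\propto-V$. By the same argument it lowers the mean of every nondecreasing function of $r$, a known property [21]. In particular,

$$|\delta m_{B_c}|\le|\delta m_\psi| .\tag{17}$$

To bound $\chi(0)$, we parametrize $p$ by a variable $\xi$ with $dp=\omega\,d\xi$ and $\omega=\xi^2e^{-\xi}/2$. Then $\xi\propto r_C$, so $r/\xi$ is nonincreasing and $\dot r=dr/d\xi$ obeys $0\le\dot r\le r/\xi$. The condition $\langle\chi\rangle=0$ gives

$$-\chi(0)=\int_0^\infty(1-p)\,\chi'\,dr=2\mu\int_0^\infty\Big(1+\frac2\xi+\frac2{\xi^2}\Big)I_U\,\dot r^2\,d\xi .\tag{18}$$

By Eq. (7), $U/\xi^n$ is nonincreasing. Hence $U-\langle U\rangle\xi^n/\langle\xi^n\rangle$ has zero mean and pattern $(+,-)$. Integrating it from $\xi$ to infinity gives

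$$I_U\le\langle U\rangle\,\omega\,\xi\,P_n,\qquad P_2=\frac{\xi+4}{12},\qquad P_3=\frac{\xi^2+5\xi+20}{60}.$$

We insert this in Eq. (18), use $\dot r^2\le r\dot r/\xi$, and integrate by parts. The result is $-\chi(0)\le\mu\langle U\rangle\langle r^2B_n\rangle$, with

$$B_2=\frac1{12}\Big(\xi+3-\frac2\xi-\frac2{\xi^2}\Big),\qquad B_3=\frac1{60}\Big(\xi^2+3\xi+11-\frac{14}\xi-\frac{10}{\xi^2}\Big).$$

Both functions increase while $r^2/\xi^2$ does not, so $\langle r^2B_n\rangle\le\langle r^2\rangle\langle\xi^2B_n\rangle/\langle\xi^2\rangle$. With $\langle\xi^j\rangle=(j+2)!/2$ and Eq. (12), we find

$$0\le-\chi(0)\le c_n\,\mu\langle r^2\rangle\,|\delta M|\le\frac{3c_n}{2\Delta}|\delta M|,\qquad c_2=\frac{11}{18},\quad c_3=\frac{31}{36}.\tag{19}$$

The constants $c_n$ are attained for a Coulomb potential with $U\propto r^n$.

The change of the form factor is $\delta F=2\langle\chi\,j_0(kr)\rangle$. In the range of Eq. (15), $F\ge e^{-7/6}$, which exceeds all secondary maxima of $j_0$. Thus $j_0-F$ has pattern $(+,-)$, and $\delta F\le0$. On the other hand, $j_0(kr)+k^2r^2/6$ increases with $r$, so $\delta F\ge-k^2\,\delta\langle r^2\rangle/6$.

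It remains to bound $\delta\langle r^2\rangle=4\mu\int I_UI_{r^2}\,dr/(r^2R^2)$. The sign argument used above also gives $I_U\le\langle U\rangle I_{r^n}/\langle r^n\rangle$. The response is therefore largest for $U\propto r^n$, and

$$\delta\langle r^2\rangle\le\frac{2|\delta M|}{\langle r^n\rangle}\sum_{j>0}\frac{\langle0|r^2|j\rangle\langle j|r^n|0\rangle}{E_j-E_0}\le\frac{2n\,|\delta M|}{\mu\Delta'^2}\,\frac{\sqrt{\langle r^2\rangle\langle r^{2n-2}\rangle}}{\langle r^n\rangle},\tag{20}$$

where $\Delta'=E_{2S}-E_{1S}$. The last step uses $E_j-E_0\ge\Delta'$ for $S$ waves, the Schwarz inequality, and the sum rule $\sum_j(E_j-E_0)|\langle j|r^n|0\rangle|^2=n^2\langle r^{2n-2}\rangle/2\mu$.

The ratio of moments in Eq. (20) equals one for $n=2$. For $n=3$, choose $Ar^2e^{-cr}$ to have the same second and third moments as $r^2R^2$. The difference $r^2R^2-Ar^2e^{-cr}$ vanishes or has signs $(-,+,-)$, with zeros $r_1$ and $r_2$. Integrating it against $r^2(r-r_1)(r-r_2)$ gives $\langle r^2\rangle\langle r^4\rangle\le\frac65\langle r^3\rangle^2$. Hence

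$$0\le-\delta F\le d_n\,\frac{k^2}{\mu\Delta'^2}\,|\delta m_{B_c}|,\qquad d_2=\frac23,\quad d_3=\sqrt{\frac65}.\tag{21}$$

Equation (5) gives $\delta g/g=-\chi_\psi(0)+\delta F/F$. Using Eqs. (15), (17), (19) and (21), we obtain to first order in $U$

$$\boxed{\;-d_n\,z\,e^{z/4}\,\frac{\Delta_{B_c}}{\Delta_{B_c}'^2}\,|\delta m_\psi|\;\le\;\frac{g(Q^2,T)}{g(Q^2,0)}-1\;\le\;\frac{3c_n}{2\Delta_\psi}\,|\delta m_\psi|\;}\tag{22}$$

If $U$ has an imaginary part [18], Eq. (5) holds for the residue at the complex pole, with $R^2$ rather than $|R|^2$ in the averages. Because Eq. (16) is linear, this part changes only the phase of $g$ at first order. Equation (22) then applies to $|g|$.

For real $U$, a weaker bound holds to all orders. The inequality $\chi(0)\le0$ used only $U'\ge0$, so it can be integrated along $V-tU$, $0\le t\le1$, as long as the mesons remain bound. Thus $R_\psi(0)$ can only decrease. Also $j_0(x)\ge1-x^2/6$, and the upper bound in Eq. (12) holds for any potential [12]. Whenever the bracket is positive,

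$$g(Q^2,T)\ge g(0,0)\,\big[1-z(T)/4\big],\tag{23}$$

where $z(T)$ is formed with the lowest in-medium $P$-wave excitation energy.

Finally, we consider the limit in which the binding energy is much larger than both $T$ and $\Lambda_{\rm QCD}$. Here Eqs. (4), (6) and (7) need not be assumed. The pair is Coulombic, with radius $a=3/(4\mu\alpha_s)$. The medium induces dipole transitions to the color octet state [15], with strength

$${\cal E}=\frac{2\pi^2}{9}\mu^2a^6\,\delta\Big\langle\frac{\alpha_s}{\pi}\mathbf E^2\Big\rangle,\qquad \delta\Big\langle\frac{\alpha_s}{\pi}\mathbf E^2\Big\rangle=\frac{\alpha_s}{\pi}\langle\Theta^g_{00}\rangle_T-\frac14\,\delta\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle .\tag{24}$$

These are the two thermal condensates of Ref. [6].

In units $\mu=a=1$, we have $R\propto e^{-r}$, $E=-1/2$ and $H_8=-\nabla^2/2+1/(8r)$. Direct substitution shows that

$$(H_8-E)^{-1}r^iR=h\,r^iR,\qquad h=\frac8{25}\Big(r+\frac{16}{17}\Big).$$

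At second order in the dipole coupling, the singlet component is therefore perturbed by $U={\cal E}r^2h$. The solutions of Eq. (16) for $U=r^2$ and $U=r^3$ are, respectively,

$$\chi=r^2+\frac{r^3}3-\frac{11}2,\qquad \chi=\frac{5r^2}2+\frac{5r^3}6+\frac{r^4}4-\frac{155}8 .$$

The charm current also sees the octet component, whose density is ${\cal E}r^2h^2R^2$. Adding the two contributions and restoring the normalization, we find that the density $\rho$ changes by

$$\frac{\delta\rho}{\rho}={\cal E}\sum_{j=2}^4A_j\Big(\frac{r^j}{\langle r^j\rangle}-1\Big),\qquad A_2=\frac{1242552}{180625},\quad A_3=\frac{14772}{2125},\quad A_4=\frac{738}{125}.\tag{25}$$

At the origin this gives $\delta\ln R(0)=-A{\cal E}$, with $A=\frac12\sum_jA_j=9.867$. The Fourier transforms are elementary. With $\tan\theta=ka_{B_c}/2$, the vacuum form factor is $F=\cos^4\theta$, and

$$\boxed{\;\frac{\delta g}{g}=A\,{\cal E}_\psi-{\cal E}_{B_c}\sum_{j=2}^4A_j\left[1-\cos^{j-1}\!\theta\;\frac{\sin(j+2)\theta}{(j+2)\sin\theta}\right]\;}\tag{26}$$

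Each square bracket lies between 0 and 2. For a positive electric condensate shift [8, 9], it follows that $\delta g/g\ge A({\cal E}_\psi-4{\cal E}_{B_c})$. At leading order in $\alpha_s$, ${\cal E}_{B_c}/{\cal E}_\psi=[(m_b+m_c)/2m_b]^4$. If $m_b/m_c>1+\sqrt2$, as in nature, the form factor in this limit therefore grows with the electric condensate at every $Q\ll m_c$.

As a check, take equal masses $m$ and the vacuum condensate. Equation (25) gives $\delta\ln R(0)=1.561\,\pi\langle\alpha_sG^2\rangle/(m^4\alpha_s^6)$, in agreement with Eq. (3.29) of Ref. [16]. Moreover, $\delta M=-\frac{1404}{425}{\cal E}$, so that

$$-\delta\ln R(0)=1.12\,\frac{|\delta M|}{\Delta},\qquad\delta\langle r^2\rangle=6.30\,\frac{|\delta M|}{\mu\Delta'^2}.$$

These coefficients are below the $n=3$ limits $31/24\simeq1.29$ and $6\sqrt{6/5}\simeq6.57$. Since $\delta\rho/\rho$ increases with $r$, Eq. (22) with $n=3$ holds in this regime too.

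## III. Numerical analysis

We use $m_\psi=3.097$ GeV, the spin-averaged splitting $\Delta_\psi=0.457$ GeV [22], and $f_\psi=410.4(1.7)$ MeV [23]. For the quark masses in Eq. (4) we take $m_c=1.50\pm0.15$ GeV and $m_b=4.8$ GeV.

The two $B_c(1P)$ peaks observed by LHCb lie 430 and 478 MeV above the $B_c$ [24]. Their fine structure is unresolved, so we adopt $\Delta_{B_c}=0.44\pm0.04$ GeV. We take $\Delta'_{B_c}=0.57$ GeV, the smaller of the two measured $2S$–$1S$ splittings [25]. Then $z=1.154\,Q^2/\mathrm{GeV}^2$, and Eq. (3) gives

$$g(0,0)=7.55\pm0.03 .\tag{27}$$

The thermal input is the mass shift. Morita and Lee estimate a downward shift of 10–20 MeV at the freeze-out temperature, $T\simeq160$–$165$ MeV [9]. This is a model estimate. Table I uses 20 MeV and the weaker assumption $n=3$, and its last column scales linearly with the shift.

| $Q^2$ (GeV$^2$) | $z$ | $g(Q^2,0)$ | $\delta g/g$ |
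|---|---|---|---|
| 0 | 0 | 7.55 | $0$ to $+5.7\%$ |
| 0.25 | 0.289 | 7.02–7.15 | $-0.9\%$ to $+5.7\%$ |
| 0.5 | 0.577 | 6.53–6.79 | $-2.0\%$ to $+5.7\%$ |
| 1 | 1.154 | 5.65–6.14 | $-4.6\%$ to $+5.7\%$ |
| 2 | 2.309 | 4.24–5.10 | $-12\%$ to $+5.7\%$ |

*Table I: Bounds (15) and (22) for central inputs and $|\delta m_\psi|=20$ MeV.*

The bounds do not include relativistic corrections. These cannot alter Eq. (27), so we estimate them as $v^2\simeq30\%$ of the difference $g(0,0)-g(Q^2,0)$. This gives

$$g(1\,\mathrm{GeV}^2,0)=5.9\pm0.25_{\rm potential}\pm0.22_{\rm inputs}\pm0.5_{\rm rel}=5.9\pm0.6 .\tag{28}$$

The approximation can be tested on the $\eta_c\eta_cJ/\psi$ vertex. The quenched lattice radius of the $\eta_c$ is about 0.25 fm [26]. Through Eq. (2) it implies $-d\ln g/dQ^2\simeq0.16\,\mathrm{GeV}^{-2}$ at $Q^2=0$. Equation (15) with $m_b\to m_c$ and $\Delta_{B_c}\to\Delta_\psi$ allows $0.137$–$0.182\,\mathrm{GeV}^{-2}$, which contains this value.

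Equation (28) lies 1.5 combined standard deviations above the result of Ref. [4], and its relative uncertainty is 10% instead of 21%. The fit of Ref. [6] gives 27.2 at $Q^2=0$ and 32.0 at $1\,\mathrm{GeV}^2$. These values should be halved if the vertex definition written there is taken literally. In either normalization they are incompatible with Eqs. (27) and (28). The on-shell value $5.4\pm1.5$, which was extrapolated from this fit, is therefore not supported by it.

The flat behavior found in Ref. [6] at low temperature agrees with Eq. (22). The sharp fall is strongly constrained. For a real potential, Eq. (23) forbids any decrease at $Q^2=0$. At $Q^2=1\,\mathrm{GeV}^2$, it allows $g$ to fall to half its vacuum value only if the $P$-wave gap of the $B_c$ has shrunk below 0.22 GeV. The mass shifts used in Ref. [6] exceed 100 MeV above $T\simeq150$ MeV. If shifts or widths are that large, the first-order result (22) ceases to be reliable.

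## IV. Conclusion

In this article, the $B_cB_cJ/\psi$ form factor was bounded in terms of the meson spectrum. The vacuum bounds (15) are optimal for the class (6) and halve the relative uncertainty at $Q^2=1\,\mathrm{GeV}^2$. The thermal bounds (22) replace the continuum threshold ansatz by a single physical quantity, the $J/\psi$ mass shift. In the heavy-quark limit, Eq. (26) gives the complete leading dependence on the dimension-four condensates, and the form factor rises with the electric condensate.

The bounds hold at leading order in $v$ under the stated conditions on the potential, and the relativistic error is an estimate. The on-shell point $Q^2=-m_\psi^2$ lies outside the nonrelativistic region, so we give no value for the coupling constant there. A lattice calculation of the charm-current form factor of the $B_c$ would test Table I directly.

## References

[1] M. E. Bracco, M. Chiapparini, F. S. Navarra and M. Nielsen, Prog. Part. Nucl. Phys. **67**, 1019 (2012).

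[2] J. Lu, G.-L. Yu and Z.-G. Wang, arXiv:2304.13969; J. Lu et al., arXiv:2307.05090.

[3] W. Lucha, D. Melikhov, H. Sazdjian and S. Simula, arXiv:1506.09213.

[4] Z.-G. Wang, arXiv:1307.2422.

[5] R. R. Harjapradipta, M. Ridwan, A. J. Arifi and T. Mart, arXiv:2603.13819.

[6] E. Yazici, H. Sundu and E. Veli Veliev, arXiv:1510.05907.

[7] *Mass and Decay-Constant Evolution of Heavy Quarkonia and $B_c$ States from Thermal QCD Sum Rules*, arXiv:2510.22870.

[8] S. H. Lee and K. Morita, arXiv:0802.4000.

[9] K. Morita and S. H. Lee, arXiv:1012.3110.

[10] W. M. Alberico et al., arXiv:1311.5733.

[11] N. Brambilla, A. Pineda, J. Soto and A. Vairo, Rev. Mod. Phys. **77**, 1423 (2005).

[12] R. A. Bertlmann and A. Martin, Nucl. Phys. B **168**, 111 (1980).

[13] B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B **146**, 363 (1984); Nucl. Phys. B **254**, 528 (1985). Related moment inequalities are collected in H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge, 1997).

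[14] R. E. Barlow and F. Proschan, *Statistical Theory of Reliability and Life Testing* (Holt, Rinehart and Winston, 1975).

[15] M. B. Voloshin, Nucl. Phys. B **154**, 365 (1979); H. Leutwyler, Phys. Lett. B **98**, 447 (1981).

[16] A. Pineda, arXiv:hep-ph/9611388.

[17] E. Seiler, Phys. Rev. D **18**, 482 (1978); C. Bachas, Phys. Rev. D **33**, 2723 (1986).

[18] N. Brambilla, J. Ghiglieri, A. Vairo and P. Petreczky, Phys. Rev. D **78**, 014017 (2008); M. Laine, O. Philipsen, P. Romatschke and M. Tassler, JHEP **03**, 054 (2007).

[19] F. Karsch, M. T. Mehr and H. Satz, Z. Phys. C **37**, 617 (1988).

[20] M. Bonnefont, A. Joulin and Y. Ma, J. Funct. Anal. **270**, 2456 (2016).

[21] C. Quigg and J. L. Rosner, Phys. Rep. **56**, 167 (1979).

[22] S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[23] D. Hatton et al. (HPQCD), Phys. Rev. D **102**, 054511 (2020).

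[24] LHCb Collaboration, arXiv:2507.02149.

[25] LHCb Collaboration, Phys. Rev. Lett. **122**, 232001 (2019).

[26] J. J. Dudek, R. G. Edwards and D. G. Richards, Phys. Rev. D **73**, 074507 (2006).
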